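\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[Theorem]{}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathbf{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}

\title{Formality of derived intersections without smoothness\\ and in every characteristic}
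\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arinkin, C\u ald\u araru and Hablicsek proved that a clean derived intersection of smooth varieties is formal exactly when its excess sequence splits, provided the characteristic is zero or exceeds the ambient dimension. We determine what happens without these hypotheses. In characteristic zero, an arbitrary derived fiber product is linear if and only if a triangle of cotangent complexes splits, and we characterize when it is formal. Over a smooth ambient variety, formality forces the intersection to be regularly embedded in the product. In characteristic $p$ it is then decided by the truncation at the largest power of $p$ not exceeding the excess rank. Examples show that this order is optimal and that the implications we prove are the only ones.
\end{abstract}

\section{Introduction}

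\begin{para}
Let $i:X\to S$ and $j:Y\to S$ be morphisms of separated schemes of finite type over a field $k$ of characteristic $p\ge 0$. Put $B=X\times Y$. The ordinary fiber product $W$ is a closed subscheme of $B$, and it is the underived part of the derived intersection $W'=X\times^R_SY$:
\[
\xymatrix{W'\ar@/_/[ddr]\ar@/^/[drr] & & \\ & W\ar[ul]_-{\phi}\ar[r]^u\ar[d]^v & X\ar[d]^i\\ & Y\ar[r]^j & S.}
\]
Write $\iota=(u,v):W\to B$ and $s=iu=jv$. Let $A$ be the structure sheaf of $W'$, viewed as an algebra on $B$. It is the kernel of the functor $j^*i_*$. A decomposition of $A$ is therefore a base change theorem, and it decomposes the groups $\Ext^*_S(i_*F,j_*F')$.
\end{para}

\begin{para}
Suppose that $X$, $Y$, $S$ and $W$ are smooth, that $i$ and $j$ are closed embeddings, and that $p=0$ or $p>\dim S$. The main theorem of \cite{ACH} says that $W'$ is then formal over $B$ if and only if the excess sequence
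\[ 0\to T_X+T_Y\to T_S\to E\to 0 \]
of bundles on $W$ splits, and it lists four further equivalent conditions. We ask what remains of this theorem when all of its assumptions are dropped.
\end{para}

\begin{para}
In general the excess bundle must be replaced by the \emph{excess complex} $\cE=L_{W/W'}[-1]$. Put $\cL=\phi^*L_{W'/B}=s^*L_S[1]$. The maps $W\to W'\to B$ give the \emph{excess triangle}
\[ \cE\xrightarrow{\ \epsilon\ }\cL\longrightarrow L_{W/B}\xrightarrow{\ \kappa\ }\cE[1]. \]
In the setting of \cite{ACH} we have $\cE=E^\vee[1]$, and the triangle is the shifted dual of the excess sequence. The class $\kappa$ defines a square-zero extension $W^{(1)}$ of $W$ by $\cE$, the first neighborhood of $W$ in $W'$. We set
\[ \bbE=\Spec_W\Sym\cE,\qquad \bbE_n=\Spec_W\bigl(\Sym\cE/\Sym^{>n}\cE\bigr). \]
We call $W'$ \emph{linear to order $n\ge1$} if there is a morphism $\bbE_n\to W'$ over $B$ whose derivative along $W$ is the identity of $\cE$; see (\ref{p:derivative}).

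We write $\pi_n$ for the cohomology sheaf in degree $-n$, and $\tau_{\le n}$ for the truncation that keeps $\pi_m$ for $m\le n$. A complex is \emph{split} if it is the direct sum of its shifted cohomology sheaves. A derived $\cO_B$-algebra is \emph{formal} if it has an algebra grading, with $\cO_B$ in weight zero, whose part of weight $n$ has no cohomology other than $\pi_n$. In characteristic zero this is the usual notion.
\end{para}

\begin{para}
The six conditions of \cite{ACH} now make sense in general.
\begin{itemize}
\item[(1)] The dg functors $j^*i_*$ and $v_*(u^*(-)\otimes\Sym\cE)$ from $\D(X)$ to $\D(Y)$ are isomorphic.
\item[(2)] $W'$ is \emph{linear}, that is, $W'\cong\bbE$ over $B$.
\item[(3)] $A$ is a formal $\cO_B$-algebra.
\item[(4)] $W\to W'$ has a retraction over $B$.
\item[(5)] $W\to W^{(1)}$ has a retraction over $B$.
\item[(6)] The excess triangle splits.
\end{itemize}
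Our first theorem makes no assumption on singularities. When $p=0$, we agree that the only power of $p$ is $1$.
\end{para}

\begin{Theorem}\label{thm:general}
Let $i$ and $j$ be arbitrary.
\begin{itemize}
\item[(a)] Conditions (5) and (6) hold if and only if $W'$ is linear to order $1$. If $W'$ is linear to order $n-1$, and $n\ge2$ is not a power of $p$, then $W'$ is linear to order $n$.
\item[(b)] Let $p=0$. Then (2), (4), (5) and (6) are equivalent, and they imply (1). Condition (3) holds if and only if (6) holds, the complex $\cE$ is split, and $\pi_*\cE$ generates the $\cO_W$-algebra $\pi_*\Sym\cE$.
\item[(c)] Let $p>0$, let $[k:k^p]$ be finite, and let $W$ be proper. Then (2) holds if and only if $W'$ is linear to order $p^m$ for every $m$.
\end{itemize}
\end{Theorem}

When $S$ is smooth, a single truncation of $A$ decides formality in every characteristic.

\begin{Theorem}\label{thm:smooth}
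Let $S$ be smooth, and let $X$, $Y$, $i$, $j$ be arbitrary.
\begin{itemize}
\item[(a)] Each of (1)--(4) implies (5). Conditions (5) and (6) are equivalent to each of the following.
\begin{itemize}
\item[(7)] The complex $\tau_{\le1}A$ is split in $\D(B)$.
\item[(8)] The embedding $\iota$ is regular, and the sequence of vector bundles
\[ 0\to N_{W/B}\to s^*T_S\to E\to0, \]
which defines $E$, splits.
\end{itemize}
\end{itemize}
Assume that these conditions hold. Let $r$ be the maximal rank of $E$, and let $q$ be the largest power of $p$ with $q\le\max(r,1)$.
\begin{itemize}
\item[(b)] Condition (1) holds if and only if $\tau_{\le q}A$ is split in $\D(B)$.
\item[(c)] Conditions (2) and (3) are equivalent. They hold if and only if $\tau_{\le q}A$ is a formal $\cO_B$-algebra.
\item[(d)] If $p=0$ or $p>r$, then (1)--(4) all hold.
\end{itemize}
\end{Theorem}

The theorem of \cite{ACH} is contained in the case $q=1$. In that case no cleanness assumption is needed, and the bound $p>\dim S$ improves to $p>r$. The following examples show that both theorems are sharp.

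\begin{Theorem}\label{thm:examples}
In each case below $X$, $Y$ and $W$ are smooth, and $i$ and $j$ are closed embeddings.
\begin{itemize}
\item[(a)] Let $p>0$, and let $q$ be a power of $p$ with $p\le q\le r$. There is an example with $S$ smooth and projective and with excess rank $r$ in which $\tau_{\le q-1}A$ is formal, while (1)--(4) all fail.
\item[(b)] Let $p>0$. There is an example with $S$ smooth and with excess rank $p$ in which (1) holds, while (2), (3) and (4) fail.
\item[(c)] Let $p=0$. There is an example, with $S$ having a smooth family of ordinary double points as its only singularities, in which $A$ is split and (1) holds, while (2)--(6) all fail.
\end{itemize}
\end{Theorem}

\begin{para}\label{p:summary}
In characteristic zero and for arbitrary $S$ we thus have
\[ (3)\Rightarrow(2)\Leftrightarrow(4)\Leftrightarrow(5)\Leftrightarrow(6)\Rightarrow(1). \]
In positive characteristic and for smooth $S$ we have
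\[ (2)\Leftrightarrow(3),\qquad (3)\Rightarrow(1)\Rightarrow(6),\qquad (3)\Rightarrow(4)\Rightarrow(5)\Leftrightarrow(6). \]
In each setting no other implication holds; see (\ref{p:noother}).

Two points remain open. For singular $S$ in positive characteristic, we pass from all finite orders to linearity only under the hypotheses of Theorem~\ref{thm:general}(c). For $0<p\le r$, we give no separate criterion for (4). Formality over $X$, $Y$ or $S$ is a different problem, which we do not treat.
\end{para}

\begin{para}
The closest earlier results are those of \cite{ACH} and the independent ones of Grivaux \cite{Gri}. Both follow the work of Arinkin and C\u ald\u araru \cite{AC} on self-intersections. Bozec and Grivaux \cite{BG} prove an analogous criterion for Koszul complexes whose zero locus is smooth. For local complete intersections the cohomology sheaves of $A$ are known; see \cite{Fin}. The Hochschild--Kostant--Rosenberg (HKR) theorem, which is the case of the diagonal, holds in characteristic zero for singular schemes \cite{TV,BZN} and for derived Deligne--Mumford stacks \cite{FPSS}. In characteristic $p$, the HKR spectral sequence of a smooth proper variety degenerates in dimension at most $p$ \cite{AV}. It has no differentials before page $p$ \cite{Mun}, but it need not degenerate \cite{ABM}. By Theorem~\ref{thm:examples}(a), a general intersection can already fail to be formal in rank $p$.

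From \cite{ACH} we take the idea of mapping $\bbE$ to the self-intersection of the diagonal of $S$. The adjunction argument that splits the excess sequence appears in \cite{ACH,BG}. Our main tool is the group law on the loop space of $S$. Its use in Proposition~\ref{prop:lift} is modeled on the reduction to $p$-typical curves in Cartier theory \cite{Laz}. The proof of Theorem~\ref{thm:smooth}(b) is a variant of the multiplicative arguments of \cite{DI,AS}. Our examples in characteristic $p$ use the nonvanishing of $p$-th powers in Hodge cohomology, as do those of \cite{ABM}.
\end{para}

\begin{para}
Section~\ref{sec:back} recalls the deformation theory we need and puts a group structure on maps to $W'$. Section~\ref{sec:proof} proves Theorems~\ref{thm:general} and~\ref{thm:smooth}. The examples occupy Section~\ref{sec:ex}.
\end{para}

\begin{para}\textbf{Conventions.}
Derived schemes are modeled on simplicial commutative $k$-algebras, which may be replaced by commutative dg algebras when $p=0$. From now on all functors, fiber products and symmetric powers are derived. We write $\D(-)$ for the dg category of quasi-coherent complexes, and $\Map$ for mapping spaces. A complex is $n$-connective if $\pi_m=0$ for $m<n$.
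\end{para}

\section{Background on thickenings and loops}\label{sec:back}

In this section we describe the morphisms from a derived scheme over $W$ to $W'$, and the obstruction to extending them.

\begin{para}
A \emph{thickening} of $W$ is a derived scheme $T$ whose underived truncation is identified with $W$. Its conormal complex is $\cN(T)=L_{W/T}[-1]$, so that $\cE=\cN(W')$. We use the following standard facts; see \cite[\S\S25.2--25.3]{SAG} and \cite[\S2.2.1]{HAG}.
\begin{itemize}
\item[(F1)] $\cN(T)$ is $1$-connective. There is a natural map $\delta$ from the fiber of $\cO_T\to\cO_W$ to $\cN(T)$, and $\pi_1(\delta)$ is an isomorphism. A morphism of thickenings is an isomorphism if and only if it induces an isomorphism of conormal complexes.
\item[(F2)] If $\cF$ is $1$-connective, then $\Sym^n\cF$ is $n$-connective and $\cN(\Spec\Sym\cF)=\cF$. If $F$ is a vector bundle, then $\Sym(F[1])=\bigoplus\wedge^nF[n]$, with the exterior product on cohomology.
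\item[(F3)] Let $T_0\to T_1$ be the square-zero extension classified by $L_{T_0}\to\cM[1]$. Extensions of a map $g:T_0\to Z$ to $T_1$ are the same as nullhomotopies of $g^*L_Z\to L_{T_0}\to\cM[1]$. The same holds over any base. Each step of a Postnikov tower is a square-zero extension.
\end{itemize}
Also, $\bbE_{n-1}\to\bbE_n$ is a square-zero extension over $W$ by $\Sym^n\cE$, naturally in $\cE$. This is clear for free modules, and the general case follows by taking simplicial resolutions.
\end{para}

\begin{para}\label{p:kernel}
By base change, the two functors in (1) have kernels $A$ and $\iota_*\Sym\cE$. To\"en's theorem \cite[Theorem 8.9]{Toe} identifies $\D(X\times Y)$ with the category of continuous dg functors $\D(X)\to\D(Y)$. Hence (1) is equivalent to the existence of an isomorphism $A\cong\iota_*\Sym\cE$ in $\D(B)$.
\end{para}

\begin{para}\label{p:group}
Put $G=W\times_BW'$, with second projection $\alpha:G\to W'$. We have $W'=B\times_{S\times S}S$, and $W\to S\times S$ factors through the diagonal. Therefore $G=W\times_SLS$, where $LS=S\times_{S\times S}S$ is the loop space. For a morphism $t:T\to W$ this gives
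\[ \Map_B(T,W')=\Map_W(T,G)=\Omega_{st}\Map(T,S). \]
Thus $G$ is a group over $W$, and $\Gamma(T)=\pi_0\Map_B(T,W')$ is a group.

The scheme $G$ is a thickening of $W$, with $\cO_G=\iota^*A$ and $\cN(G)=\cL$. The map $\cN(\alpha):\cE\to\cL$ is $\epsilon$. To see this, compare the transitivity triangles of $W\to G\to W$ and of $W\to W'\to B$.

When $p=0$, the HKR theorem gives an isomorphism of $\cO_S$-algebras $\cO_{LS}\cong\Sym(L_S[1])$ for every separated scheme $S$; see \cite{TV} or \cite[Proposition 4.4]{BZN}. So there is an isomorphism
\begin{equation}\label{eq:hkr}
G\cong\Spec\Sym\cL\qquad(p=0)
\end{equation}
over $W$. After a linear automorphism we may assume that it induces the identity on conormal complexes.
\end{para}

\begin{para}\label{p:derivative}
For $1$-connective $\cF$, the definition of the cotangent complex gives
\[ \Gamma(\Spec(\cO_W\oplus\cF))=\Hom(\cL,\cF). \]
The group law here is addition, by the Eckmann--Hilton argument. Put $\Gamma_n=\Gamma(\bbE_n)$, so that $\Gamma_0$ is trivial. Restriction to $\bbE_1$ defines a homomorphism $\partial$ from $\Gamma_n$ (for $n\ge 1$), and from $\Gamma(\bbE)$, to $\Hom(\cL,\cE)$.

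The \emph{derivative along $W$} of the morphism to $W'$ given by $\gamma$ is $\partial\gamma\circ\epsilon:\cE\to\cE$. So $W'$ is linear to order $n$ when $\partial\gamma\circ\epsilon=\id$ for some $\gamma\in\Gamma_n$. By (F1), an element $\gamma\in\Gamma(\bbE)$ is an isomorphism $\bbE\to W'$ if and only if $\partial\gamma\circ\epsilon$ is invertible.
\end{para}

\begin{Lemma}\label{lem:obs}
Let $T_0\to T_1$ be a square-zero extension over $W$ of thickenings of $W$, by a $1$-connective complex $\cM$ on $W$. There is a natural exact sequence of groups
\[ \Hom(\cL,\cM)\xrightarrow{\ c\ }\Gamma(T_1)\longrightarrow\Gamma(T_0)\xrightarrow{\ o\ }\Hom(\cL,\cM[1]), \]
and the image of $c$ is central.
\end{Lemma}

\begin{proof}
Let $\mathcal S(T)$ be the space of maps $T\to S$ that restrict to $s$ on $W$, based at $T\to W\to S$. The space $\Map(W,S)$ is discrete, so $\Gamma(T)=\pi_1\mathcal S(T)$. By (F3) there is a fiber sequence of based spaces
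\[ \mathcal S(T_1)\to\mathcal S(T_0)\to\Map(s^*L_S,\cM[1]). \]
Take its long exact sequence of homotopy groups. In any fiber sequence, $\pi_2$ of the base has central image in $\pi_1$ of the fiber.
\end{proof}

\begin{para}
We write $c_n$ and $o_n$ for the maps attached to $\bbE_{n-1}\to\bbE_n$. A scalar $\lambda\in k^\times$ acts on $\cE$, hence on each $\bbE_n$. It therefore acts on $\Gamma_n$ by a group automorphism $\gamma\mapsto\gamma_\lambda$. By naturality,
\begin{equation}\label{eq:scale}
\partial(\gamma_\lambda)=\lambda\,\partial\gamma,\qquad o_n(\gamma_\lambda)=\lambda^n\,o_n(\gamma)\quad\text{for }\gamma\in\Gamma_{n-1},\ n\ge2.
\end{equation}
These constructions are compatible with a finite extension $k'/k$. We write $\Gamma_n(k')$ for the group obtained after this base change. The $\Hom$ groups in Lemma~\ref{lem:obs} are simply tensored with $k'$.
\end{para}

\section{The proof of the main theorems}\label{sec:proof}

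\begin{para}\label{p:easy}
We first record the implications that always hold. We have $(2)\Rightarrow(1)$ by (\ref{p:kernel}), and $(2)\Rightarrow(4)\Rightarrow(5)$ is clear. The part of weight zero of a formal $A$ is $\cO_W$, so $(3)\Rightarrow(4)$. By (F3) over $B$, condition (5) says that $\kappa=0$, which is (6). Finally, (6) says that $\epsilon$ has a left inverse, and this is linearity to order $1$.

The next proposition completes the proof of Theorem~\ref{thm:general}(a).
\end{para}

\begin{Proposition}\label{prop:lift}
Let $n\ge2$ not be a power of $p$. For every $\gamma\in\Gamma_{n-1}$ there is a $\gamma'\in\Gamma_n$ with $\partial\gamma'=\partial\gamma$.
\end{Proposition}

\begin{proof}
By \eqref{eq:scale} it is enough to obtain a nonzero scalar multiple of $\partial\gamma$. If $p=0$, the element $\gamma^{2^n}\gamma_2^{-1}$ is killed by $o_n$, so it lifts to $\Gamma_n$. Its image under $\partial$ is $(2^n-2)\partial\gamma$, and we are done.

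Let $p>0$. Choose a finite field $F$ with at least $n$ elements whose degree over $\mathbb F_p$ is prime to $p$. We claim that there are $\lambda_1,\dots,\lambda_N\in F^\times$, not necessarily distinct, such that
\[ \textstyle\sum\lambda_a^n=0\qquad\text{and}\qquad\sum\lambda_a\ne0. \]
Otherwise $\sum\lambda_a^n\mapsto\sum\lambda_a$ is a well-defined additive map from a subgroup of $F$ onto $F$. By counting, it is a bijection of $F$, so its inverse $\lambda\mapsto\lambda^n$ is additive. But $(x+1)^n-x^n-1$ is a nonzero polynomial of degree less than $n$, because $n$ is not a power of $p$. It cannot vanish on all of $F$. This proves the claim.

The compositum $k'=kF$ is Galois over $k$, of degree $e$ prime to $p$. The product $\prod\gamma_{\lambda_a}\in\Gamma_{n-1}(k')$ is killed by $o_n$. Lifting it and rescaling, we obtain $\zeta\in\Gamma_n(k')$ with $\partial\zeta=\partial\gamma$.

We now descend to $k$, one order at a time. Let $1\le m\le n$. Suppose that $\partial\zeta$ is defined over $k$, and that the image of $\zeta$ in $\Gamma_{m-1}(k')$ comes from some $\beta\in\Gamma_{m-1}$. This is true for $m=1$. The class $o_m(\beta)$ vanishes over $k'$, hence over $k$, so $\beta$ lifts to some $\tilde\beta\in\Gamma_m$. The image of $\zeta$ in $\Gamma_m(k')$ is then $\tilde\beta\,c_m(z)$ for some $z\in\Hom(\cL,\Sym^m\cE)\otimes_kk'$.

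Let $\zeta'$ be the product of the $e$ Galois conjugates of $\zeta$, in any order. Since $c_m$ has central image, the image of $\zeta'$ in $\Gamma_m(k')$ is $\tilde\beta^{\,e}c_m(\mathrm{Tr}\,z)$. This comes from $\Gamma_m$, and $\partial\zeta'=e\,\partial\zeta$. We replace $\zeta$ by $\zeta'$ and continue. After $n$ steps we obtain an element of $\Gamma_n$ whose image under $\partial$ is $e^n\partial\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Assume (6), and let $\sigma:\cL\to\cE$ be a left inverse of $\epsilon$. By \eqref{eq:hkr}, the map $\Sym\sigma$ defines $\gamma\in\Gamma(\bbE)$ with $\partial\gamma=\sigma$. This gives (2) by (\ref{p:derivative}). Together with (\ref{p:easy}), it proves the first assertion.

Assume in addition that $\cE$ is split and that $\pi_*\cE$ generates $\pi_*\Sym\cE$. Give the summand $(\pi_n\cE)[n]$ of $\cE$ weight $n$. Then $\pi_m\Sym\cE$ is pure of weight $m$ for every $m$, so $A\cong\Sym\cE$ is formal.

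Conversely, let $A=\bigoplus A(n)$ be formal. Then (6) holds by (\ref{p:easy}), and $A$ is a graded algebra over $A(0)=\cO_W$. Let $\pi:W'\to W$ be the corresponding retraction and $A_+$ the augmentation ideal. The conormal complex is graded, $\cE=\bigoplus_{n\ge1}\cE(n)$, and $\delta:A_+\to\cE$ is graded and $\cO_W$-linear.

The graph $g=(\pi,\id):W'\to G$ is a morphism over $W$ with $\alpha g=\id$. By \eqref{eq:hkr} it gives an $\cO_W$-linear map $\psi:\cL\to A_+$ with $\delta\psi=\cN(g)$. Hence $\delta\psi\epsilon=\cN(\alpha g)=\id$. Since $\delta$ is graded, the diagonal components $\cE(n)\to A(n)$ of $\psi\epsilon$ also form a section of $\delta$. They induce a map of graded algebras $\Sym\cE\to A$, which is an isomorphism by (F1).

It follows that the part of weight $m$ of $\Sym\cE$ has no cohomology other than $\pi_m$. The same is then true of its summand $\cE(m)$, so $\cE$ is split. The part of weight $m$ is the sum of the complexes $\bigotimes_n\Sym^{a_n}\cE(n)$ with $\sum na_n=m$. As $\cE(n)$ is $n$-connective and $p=0$, the sheaf $\pi_m$ of such a complex is spanned by products of local sections of the $\pi_n\cE(n)$. So $\pi_*\cE$ generates.
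\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
An isomorphism $\bbE\to W'$ can be normalized to have derivative $\id$, so (2) implies linearity to every order. For the converse, put $T_n=\Spec\tau_{\le n}\Sym\cE$. By (F2), $T_n$ maps to $\bbE_n$. Consider the homomorphism
\[ \Gamma(T_n)\to\Hom(\cE,\tau_{\le n}\cE),\qquad\gamma\mapsto\partial\gamma\circ\epsilon, \]
where $\partial$ is restriction to $\Spec(\cO_W\oplus\tau_{\le n}\cE)$. Let $K_n$ be its kernel, and let $C_n$ be the preimage of the truncation map. By hypothesis $C_n$ is nonempty, so it is a coset of $K_n$.

We claim that the $k^\times$-stable subgroups of $\Gamma(T_n)$ satisfy the descending chain condition. By Lemma~\ref{lem:obs} and induction on $n$, it suffices to prove this for $\Hom(\cL,(\pi_n\Sym\cE)[n])$. Since $W$ is proper, this is a finite-dimensional vector space. It is a direct sum of subspaces on which $\lambda$ acts by $\lambda^w$, with $1\le w\le n$. The claim is clear if $k$ is finite.

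Let $k$ be infinite, and write $w=p^aw'$ with $p\nmid w'$. The additive span $R$ of the $w'$-th powers is an infinite subring of $k$. It is a field, because $x^{-1}=x^{w'-1}(x^{-1})^{w'}$. For $\lambda\in k$, the polynomial $(\lambda+t)^{w'}$ takes values in $R$ for all $t\in R$, so its coefficient $w'\lambda$ lies in $R$. Thus $R=k$, and the $w$-th powers span $k^{p^a}$. Stable subgroups in weight $w$ are therefore vector spaces over $k^{p^a}$. This field has finite index in $k$, and the claim follows.

The subgroups $K_n$ are stable, so they form a Mittag-Leffler tower. Hence so do the cosets $C_n$, and $\varprojlim C_n$ is nonempty. Since $\Map_W(\bbE,G)=\varprojlim\Map_W(T_n,G)$, an element of this limit comes from some $\gamma\in\Gamma(\bbE)$. The map $\partial\gamma\circ\epsilon$ is the identity on all cohomology sheaves, so $\gamma$ is an isomorphism.
\end{proof}

\begin{para}\label{p:koszul}
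For the rest of this section $S$ is smooth. Its diagonal is a regular embedding, so $A$ is locally the Koszul algebra on a system of generators of the ideal $I$ of $W$. Let $(R,\mathfrak m)$ be the local ring of $B$ at a point of $W$. After a change of basis the generators consist of a minimal system $f_1,\dots,f_c$ together with some zeros. So over $R$ we have
\[ A\cong K\otimes\Sym(R^b[1]), \]
where $K$ is the Koszul complex of $f_1,\dots,f_c$.

Suppose that $\iota$ is regular. Then $K$ resolves $R/I$, and $L_{W/B}=(I/I^2)[1]$. Hence $\cE=E^\vee[1]$, and the excess triangle is the shifted dual of the sequence in (8). We also have
\[ \pi_*A=\wedge^*E^\vee,\qquad \pi_*\cO_G=\wedge^*s^*\Omega_S. \]
By (F1), the map $\alpha^*:A\to\iota_*\iota^*A$ induces $\pi_1(\epsilon)$ on $\pi_1$. It therefore induces the natural inclusion of these exterior algebras.
\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
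(a) By (\ref{p:kernel}), condition (1) makes $A$ the sum of $\iota_*\cO_W$ and a $1$-connective complex, so $(1)\Rightarrow(7)$. By (F1) we have $\tau_{\le1}A=\tau_{\le1}\cO_{W^{(1)}}$, so $(5)\Rightarrow(7)$. By (\ref{p:koszul}), $(8)\Rightarrow(6)$. In view of (\ref{p:easy}), it remains to prove $(7)\Rightarrow(8)$.

Condition (7) gives a map $A\to(\pi_1A)[1]$ in $\D(B)$ that is the identity on $\pi_1$. Localize at a point of $W$. Since $K$ is a direct summand of $A$, we obtain a map $K\to H_1(K)[1]$ that is the identity on $H_1$. The complex $K$ is bounded and free, so this map is represented by a homomorphism $\rho:K_1\to H_1(K)$ sending every cycle to its class. By minimality of $f_1,\dots,f_c$, all cycles lie in $\mathfrak mK_1$. Therefore $H_1(K)=\mathfrak mH_1(K)$, and $H_1(K)=0$ by Nakayama's lemma. So $f_1,\dots,f_c$ is a regular sequence, and $\iota$ is regular.

By adjunction, the map $A\to\iota_*E^\vee[1]$ now factors through a map $\cO_G=\iota^*A\to E^\vee[1]$ in $\D(W)$. On $\pi_1$ this is a left inverse of $E^\vee\to s^*\Omega_S$, which proves (8).

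\medskip
(b) By (\ref{p:kernel}), condition (1) says that $A$ is split, and this implies that $\tau_{\le q}A$ is split. For the converse, call $n$ \emph{good} if there is a map $A\to\iota_*\wedge^nE^\vee[n]$ that is the identity on $\pi_n$. By adjunction, this means that there is a map
\[ \rho_n:\cO_G\to\wedge^nE^\vee[n] \]
in $\D(W)$ such that $\pi_n(\rho_n)$ restricts to the identity on $\wedge^nE^\vee\subset\wedge^ns^*\Omega_S$. By hypothesis every $n\le q$ is good. We must show that every $n\le r$ is good.

The group law of $G$ gives an algebra map $\Delta:\cO_G\to\cO_G\otimes\cO_G$. By the unit axiom, $\Delta(x)=x\otimes1+1\otimes x$ on $\pi_1$. So $\Delta$ induces the usual coproduct of the exterior algebra $\pi_*\cO_G$. If $a$ and $b$ are good, the composite
\[ \cO_G\xrightarrow{\ \Delta\ }\cO_G\otimes\cO_G\xrightarrow{\rho_a\otimes\rho_b}\wedge^aE^\vee[a]\otimes\wedge^bE^\vee[b]\longrightarrow\wedge^{a+b}E^\vee[a+b] \]
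therefore acts on $\wedge^{a+b}E^\vee$ as multiplication by $\pm\binom{a+b}{a}$. An integer $n$ with $q<n\le r$ is not a power of $p$, so $\binom na\neq0$ in $k$ for some $0<a<n$. By induction, $n$ is good.

\medskip
(c) The algebra $\Sym(E^\vee[1])$ is formal by (F2), so $(2)\Rightarrow(3)$. Truncations of formal algebras are formal. It remains to deduce (2) from the formality of $\tau_{\le q}A$.

The parts of weight $0$ and $1$ give a map of $\cO_B$-algebras $\Sym(E^\vee[1])\to\tau_{\le q}A$ that is the identity on $\pi_0$ and $\pi_1$. By (\ref{p:koszul}) it is an isomorphism on $\pi_n$ for all $n\le q$. Thus $\Spec\tau_{\le q}A\cong\bbE_q$ over $B$, and $W'$ is linear to order $q$. There is no power of $p$ in the range $q<n\le r$. By Proposition~\ref{prop:lift}, $W'$ is linear to order $\max(r,1)$. Since $\bbE_n=\bbE$ for $n\ge r$, this is (2).

\medskip
(d) Here $q=1$. By (6), $W'$ is linear to order $1$, so (2) follows as in (c). It implies (1), (3) and (4).
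\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove Theorem~\ref{thm:examples}. The first two examples rest on an explicit description of the loop space of projective space.

\begin{para}\label{p:hol}
Let $\cM$ be a line bundle on $M$. A loop in $\Map(T,M)$ acts on the pullback of $\cM$ by a unit of $H^0(T,\cO_T)$, its \emph{holonomy}. Holonomy is multiplicative in $\cM$. Let $g$ be a map from $T$ to the $\Gm$-torsor of $\cM$, and let $t$ be a unit on $T$. By path lifting, $g$ is homotopic to $tg$ if and only if $t$ is the holonomy of some loop based at the image of $g$ in $\Map(T,M)$.

Let $P=\bbP^r$, and let $h\in H^1(P,\Omega_P)$ be the class of the Euler sequence, up to sign. Recall that $h^n\in H^n(P,\Omega^n_P)$ is nonzero for $n\le r$, in every characteristic.
\end{para}

\begin{Lemma}\label{lem:LP}
There is an isomorphism $LP\cong\Spec\Sym(\Omega_P[1])$ over $P$. Under it, the holonomy of $\cO(1)$ along the tautological loop is $\eta=1+h$.
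\end{Lemma}

\begin{proof}
A point of $P$ is a line bundle $L$ with a nowhere vanishing section $x$ of $L^{r+1}$. A loop at this point is an automorphism $\eta$ of $L$ together with a nullhomotopy of $(\eta-1)x$.

By the Euler sequence, $T_P[-1]$ is the fiber of $x:\cO\to\cO(1)^{r+1}$. So a point of its total space $\Spec\Sym(\Omega_P[1])$ over $(L,x)$ is a function $y$ together with a nullhomotopy of $yx$. Such a $y$ vanishes on the underived truncation, so $1+y$ is a unit. Put $\eta=1+y$. The linear function $y$ is the map $T_P[-1]\to\cO$, which is $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Let $S$ be the $\bbP^1$-bundle over $P\times P$ that compactifies the line bundle $\cO(-q,q)$. Let $X=Y$ be the preimage of the diagonal. Then $W=X=P\times\bbP^1$, and $E$ is the pullback of $T_P$, of rank $r$.

We have $W'=LP\times\bbP^1$. The two projections to $X$ differ by transport along the tautological loop. They send a pair $(\ell,t)$, where $\ell$ is a loop at $x$, to $(x,t)$ and to $(x,\eta(\ell)^qt)$. In the commutative $k$-algebra $H^0(LP,\cO)=\bigoplus H^n(P,\Omega_P^n)$ we have
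\[ \eta^q=1+h^q\ne1. \]

On $\Spec\tau_{\le q-1}A$ the class $h^q$ vanishes. So the map from this derived scheme to $B$ is homotopic to the one that factors through its projection to $W$. By Lemma~\ref{lem:LP}, $\tau_{\le q-1}A$ is a formal $\cO_B$-algebra.

On the open set $U=(P\times\Gm)^2\subset B$ consider the function $t_2/t_1-1$. It vanishes on $W$. If (1) or (4) held, it would therefore annihilate $H^0(U,A)$. But it sends $1$ to $h^q\neq0$. So (1) and (4) fail, and hence (2) and (3) fail too.
\end{proof}

\begin{para}
For the second example let $Z$ and $P$ be two copies of $\bbP^p$, and let $d$ be a large integer prime to $p$. A base-point-free subspace $V\subset H^0(Z,\cO(d))$ of dimension $p+1$ gives a finite flat map $f:Z\to P$ of degree $d^p$. The bundle $F=f^*\Omega_P$ fits into an exact sequence
\begin{equation}\label{eq:euler}
0\to F\to V\otimes\cO(-d)\to\cO\to0
\end{equation}
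with class $\pm f^*h$. Identify $\wedge^pF$ with $\cD=\cO(-d(p+1))$. The class $(f^*h)^p\in H^p(Z,\cD)$ is nonzero, because $f$ has degree prime to $p$.

The dimension of $H^p(Z,\cD)$ is polynomial in $d$. On the other hand there are at least $p^{d-1}$ choices of $V$. Indeed, we can take $V=\langle z_0^d+g,z_1^d,\dots,z_p^d\rangle$, with $g$ any combination of the monomials $z_0^az_1^{d-a}$, $0<a<d$. So we can choose distinct subspaces $V_0,\dots,V_m$ such that, with the evident notation $f_a$, $F_a$ and $h_a=f_a^*h$,
\begin{equation}\label{eq:span}
h_0^p\text{ is a linear combination of }h_1^p,\dots,h_m^p.
\end{equation}
Put $T_a=Z\times_{f_a,P}LP=\Spec\Sym(F_a[1])$ and $\eta_a=1+h_a$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
Let $M=Z\times P^{m+1}$, with coordinates $(z,x_0,\dots,x_m)$, and let
\[ \cM=\cO(-(m+1)d)\boxtimes\cO(1)\boxtimes\dots\boxtimes\cO(1). \]
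Let $S$ be the $\Gm$-torsor of $\cM^p$. Let $Y\subset S$ be the preimage of $M_0=\{x_0=f_0(z)\}\cong Z\times P^m$. The bundle $\cM$ is trivial on the graph of $(f_0,\dots,f_m)$, so the preimage of this graph is $Z\times\Gm\subset Y$. Take $X=Z\times\{1\}$. Then $W=X$, and $E=F_0^\vee$ has rank $p$.

For a morphism $\pi:T\to Z$ and a unit $t$ on $T$, let $b_t:T\to B$ be the map with components $\pi:T\to X$ and $(\pi,t):T\to Z\times\Gm\subset Y$. Now $Y$ is the preimage of the graph of $f_0$ under the flat map $S\to Z\times P$ given by $(z,x_0)$. Hence $W'=Z\times_{Z\times P}Z=T_0$. Its map to $B$ is given by transport along the tautological loop in the factor $x_0$. So it is $b_t$ with $t=\eta_0^p=1+h_0^p\neq1$.

\smallskip
\emph{Condition (4) fails.} A retraction over $B$ would give a homotopy between $b_t$ and $b_1$. By (\ref{p:hol}), $t$ would be the holonomy of $\cM^p$ along a loop in $\Map(T_0,M_0)$. On $M_0$ the bundle $\cM$ is $f_1^*\cO(-m)\boxtimes\cO(1)^{\boxtimes m}$. So $t$ would be a product of integer powers of units $(\gamma^*\eta_a)^p$, where $a\ge1$ and $\gamma:T_0\to T_a$ is a morphism over $Z$. We show that every such unit equals $1$.

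Let $\sigma:F_a\to F_0$ be the map induced by $\gamma$ on $\pi_1$. The element $\gamma^*h_a\in\bigoplus H^n(Z,\wedge^nF_0)$ has no term of weight $0$, and its term of weight $1$ is $\sigma(h_a)$. There are no terms of weight greater than $p$, so
\[ (\gamma^*\eta_a)^p=1+\sigma(h_a)^p. \]
Since $H^1(Z,\cO(-d))=0$, the space $H^1(Z,F_0)$ is spanned by $h_0$. If $\sigma(h_a)\ne0$, a scalar multiple of $\sigma$ extends to a morphism between the sequences \eqref{eq:euler} that is the identity on $\cO$. This forces $V_a\subset V_0$, which is false. So $\sigma(h_a)=0$, as required. Thus (4) fails, and so do (2) and (3).

\smallskip
\emph{Condition (1) holds.} In this paragraph $t$ is the coordinate on $\Gm$. An object of $\D(Z\times\Gm)$ is determined up to isomorphism by its direct image $C\in\D(Z)$ and the class $\tau\in\mathrm{End}(C)$ of $t$. Indeed, it is the cone of $t-\tau$ on $C[t^{\pm1}]$. For $\xi\in H^p(Z,\cD)$, let $C(\xi)$ be the object given by $C=\cO_Z\oplus\cD[p]$ and $\tau=1+\xi$. Its truncation triangle is
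\[ \cD[p]\to C(\xi)\to\cO_Z\to\cD[p+1], \]
where $Z$ is embedded as $Z\times\{1\}$. Up to sign, the last map is the composite of $\xi$ with the boundary map $\cO_Z\to\cO_{Z\times\Gm}[1]$, so it is linear in $\xi$. Let $\theta(\xi)$ be its direct image under $Z\times\Gm\to B$.

Multiplication by $h_a^p$ raises weights by $p$. So in $\D(B)$ we have
\[ (b_{\eta_a^p})_*\cO_{T_a}\cong C(h_a^p)\oplus\bigoplus_{0<n<p}\iota_*\wedge^nF_a[n]. \]
This complex is split if and only if $\theta(h_a^p)=0$. For $a\ge1$, the tautological loop on $T_a$ in the factor $x_a$ lies in $M_0$ and has holonomy $\eta_a^p$ in $\cM^p$. So $b_{\eta_a^p}$ is homotopic to $b_1$, the complex is split, and $\theta(h_a^p)=0$. By \eqref{eq:span} we get $\theta(h_0^p)=0$. Hence $A$ is split, which is (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(c)]
Let $X=Y=\bbP^5$, and let $J$ be the ideal of the Segre threefold $W=\bbP^1\times\bbP^2$, with normal bundle $N$. Put $S=\Spec_X\Sym J$. Near $W$ we can write $J=(x_1,x_2)$, and $\Sym J$ is the Koszul algebra of $x_1y_2-x_2y_1$ over $\cO_X[y_1,y_2]$. So $S$ is an ordinary variety with a family of ordinary double points along a copy of $W$. Let $i$ and $j$ be the sections of $S\to X$ given by the zero map and by the inclusion $J\to\cO_X$. They meet in $W$. The two projections $W'\to X$ are homotopic, because $i$ and $j$ are sections of the same map. So $A$ is the direct image of $A_0=\cO_X\otimes_{\Sym J}\cO_X$ under the diagonal of $X$.

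\smallskip
\emph{Condition (1) holds.} A map from $A_0$ to an $\cO_X$-algebra $C$ is a nullhomotopy of $J\to\cO_X\to C$. Equivalently, it is an $\cO_X$-linear map $\cO_W\to C$ extending the unit. In particular there is a tautological map $\cO_W\to A_0$, which induces maps
\[ \mu_n:\Sym^n_{\cO_X}(\cO_W)\to A_0. \]
Locally, resolve $\cO_W$ by its Koszul complex, with basis $1,\xi_1,\xi_2,\omega$. Then $A_0$ is the free commutative dg algebra on $\xi_1,\xi_2,\omega$, of homological degrees $1,1,2$, with
\[ d\xi_a=x_a,\qquad d\omega=x_1\xi_2-x_2\xi_1=d(\xi_1\xi_2). \]
The element $\omega-\xi_1\xi_2$ is a cycle, and $A_0$ is the polynomial algebra on it over the Koszul algebra of $x_1,x_2$. Hence $\cE=Q[2]$ for a line bundle $Q$ on $W$, and $\pi_*A_0=\bigoplus Q^n$ with $Q^n$ in degree $2n$.

The map $\mu_n$ is the inclusion of the span of the monomials with at most $n$ factors. This subcomplex agrees with $A_0$ in degrees at most $2n-1$. In degree $2n$ it is spanned by $\omega^n$, and above that degree it vanishes. The cycles of degree $2n-1$ are boundaries in $A_0$. They are thus spanned by
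\[ d(\omega^n)=n\,\omega^{n-1}d\omega\qquad\text{and}\qquad d(\xi_1\xi_2\omega^{n-1})=\omega^{n-1}d\omega. \]
Since $p=0$, the subcomplex has no homology in degrees $2n-1$ and $2n$. Therefore $\mu_n$ provides a section of $A_0\to\tau_{\le2n-2}A_0$ for every $n\ge1$. These sections give maps $Q^{n-1}[2n-2]\to A_0$ that are the identity on $\pi_{2n-2}$. So $A\cong\bigoplus\iota_*Q^n[2n]=\iota_*\Sym\cE$.

\smallskip
\emph{Condition (4) fails.} A retraction over $X$ would make $L_{W/X}=N^\vee[1]$ a direct summand of $\phi^*L_{W'/X}=u^*J[1]$. The cohomology sheaves of $u^*J$ are $\pi_0=N^\vee$ and $\pi_1=\wedge^2N^\vee$. So $u^*J$ would be split, and so would $u^*u_*\cO_W=\cO_W\oplus u^*J[1]$. By the main theorem of \cite{AC}, the complex $u^*u_*\cO_W$ is split only if $N$ extends to a vector bundle on the first infinitesimal neighborhood of $W$ in $X$.

In that case $\det N=\cO(4,3)$ would extend as well. Its Chern class in $H^1(W,\Omega_W)=k^2$ would then lift to $H^1(W,\Omega_X|_W)$. By the Euler sequence and the vanishing of $H^1(W,\cO(-1,-1))$, the latter space is spanned by the hyperplane class. This class maps to $(1,1)$, and $(4,3)$ is not a multiple of $(1,1)$. So (4) fails. By Theorem~\ref{thm:general}(b), conditions (2)--(6) all fail.
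\end{proof}

\begin{para}\label{p:noother}
It remains to justify the claim in (\ref{p:summary}) that no other implication holds. Let $X=Y$ be the diagonal in $S=Z\times Z$. Then $W'=LZ$ and $\cE=L_Z[1]$, and (4) holds.

For $p=0$ take $Z=\Spec k[x]/(x^2)$. The complex $L_Z$ is perfect, but its cohomology sheaves are not, so it is not split. Hence (3) fails by Theorem~\ref{thm:general}(b). Together with Theorem~\ref{thm:examples}(c), this shows that both one-way implications in characteristic zero are strict.

For $p>0$ take a smooth projective $Z$ whose HKR spectral sequence does not degenerate; such a variety exists over $\mathbb F_p$ by \cite[Theorem 1.1]{ABM}. Then (1) fails. Together with Theorem~\ref{thm:examples}(b), this shows that neither of (1) and (4) implies the other. It follows that neither of them implies (2), and that (6) implies neither of them.
\end{para}

\end{document}
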